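\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Crossover from Single Parameter Scaling to Tunneling in 1D Anderson
Model with Correlated Diagonal Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All cumulants of the Lyapunov exponent are obtained for a tight-binding model
with a dichotomic potential of large correlation radius. The error of the
result is bounded rigorously and uniformly in the strength of disorder. This
gives explicit scaling functions for the whole crossover from single parameter
scaling to tunneling. It is shown that a large ratio of the correlation and
localization lengths does not by itself determine the statistics. The energies
at which the quasiclassical approximation fails even for infinite correlation
radius are classified, and the cumulants at these energies are found exactly in
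this limit.
\end{abstract}

\pacs{72.15.Rn,05.40.-a,42.25.Dd}
\maketitle

\section{Introduction}

Localization in a disordered chain of length $L$ is characterized by the finite
size Lyapunov exponent (LE),
$\tilde{\gamma}=(2L)^{-1}\ln (\psi _{L}^{2}+\psi _{L+1}^{2})$, where $\psi $
is a solution with fixed initial values. Its statistics in long chains is
contained in the generating function
\begin{equation}
\Lambda (q)=\lim_{L\rightarrow \infty }\frac{1}{L}\ln \left\langle
e^{qL\tilde{\gamma}}\right\rangle =\sum_{r\geq 1}\frac{\gamma _{r}}{r!}q^{r}.
\label{GLE}
\end{equation}
Here $\gamma _{1}=\gamma $ is the inverse localization length, and
$\gamma _{2}$ is the limit of $\sigma ^{2}L$, where $\sigma ^{2}$ is the
variance of $\tilde{\gamma}$. Single parameter scaling (SPS) is expressed by
the relation $\tau \equiv \gamma _{2}/\gamma =1$, which was obtained in
Ref.~\onlinecite{Anderson} from the hypothesis of phase randomization.

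The effect of a large correlation length, $l_{c}$, on this relation was studied
by Deych, Erementchouk, and Lisyansky\cite{DEL} for a potential switching at
random between the values $\pm V$. They identified $\theta =\gamma l_{c}$ as an
additional parameter controlling SPS. For $\theta \gg 1$ and energies
$2-V<|E|<2+V$, they neglected the commutators of the transfer matrices and
found
\begin{equation}
\gamma =\frac{\lambda }{2},\qquad
S\equiv \frac{\gamma _{2}}{\gamma ^{2}l_{c}}=1,  \label{QC}
\end{equation}
where $\lambda $ is the decay rate under a barrier. The error of this
quasiclassical approximation was not estimated. The transition from $\tau =1$
to $S=1$ was examined only numerically, and no scaling was found close to
$|E|=2-V$.

Later work went in two directions. The first is perturbative. The authors of
Ref.~\onlinecite{Schrader} proved SPS in the lowest order of weak disorder away
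from anomalies, and Ref.~\onlinecite{Titov} showed that weak disorder with
short range correlations can violate it. For strong but dilute impurities with
a fixed distribution, the leading term of the mean LE was established in
Ref.~\onlinecite{SB}, where the distinction between rational and Diophantine
quasimomenta was also brought out. The second direction is nonperturbative. An
integral formula for the variance is known for L\'{e}vy noise
potentials,\cite{Texier} which have zero correlation radius. For Markov
potentials, lower bounds on LE and large deviation estimates have been
proved.\cite{Pastur} An expansion of the mean LE for slow switching is known
for cooperative linear systems,\cite{Monmarche} a class that excludes
oscillating solutions. To our knowledge, no controlled result describes the
cumulants in the situation of Ref.~\onlinecite{DEL}, where the scatterers
become exponentially stronger as they become more rare.

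In the present paper we derive such a result. We prove that the random phase
formula gives every cumulant, with an error bound that is uniform for
$0<\theta <\infty $. From this formula we find the function $\tau (\theta )$
describing the destruction of SPS, and a new scaling at $\theta \gg 1$, in
which $S$ takes all values between $1/2$ and $1$. We also determine the limit
$l_{c}\rightarrow \infty $ at every fixed energy inside the tunneling region.
Equation~(\ref{QC}) holds there except at an explicit set of resonances, where
both of its parts are wrong in the leading order.

\section{Random phase formula for Lyapunov exponent}

The model is defined by
\begin{equation}
\psi _{n+1}+\psi _{n-1}+(V\zeta _{n}-E)\psi _{n}=0,  \label{model}
\end{equation}
where $V>0$ and the Markov chain $\zeta _{n}=\pm 1$ changes sign with
probability $p\leq 1/2$ at each step. Thus
$\langle \zeta _{0}\zeta _{n}\rangle =(1-2p)^{|n|}$, and the length used in
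Ref.~\onlinecite{DEL} is $l_{c}=(1-p)/p$. By symmetry we may take $E\geq 0$.
We consider energies inside the spectrum, $|E-V|<2$, and write
\begin{equation}
E-V=2\cos k,\qquad E+V=2\cosh \lambda ,
\end{equation}
with $0<k<\pi $. In the first spectral region, $E<2-V$, one has
$\lambda =ik^{\prime }$ with $0<k^{\prime }<\pi /2$. In the second region,
$E>2-V$, $\lambda $ is positive. In both cases we call the segments with
$\zeta =1$ wells and those with $\zeta =-1$ barriers. A well followed by a
barrier will be called a cycle. Their lengths, $n$ and $m$, are independent and
have the same distribution $p(1-p)^{n-1}$, for which
\begin{equation}
w(s)=\langle e^{-sn}\rangle =\frac{p}{e^{s}-1+p}.  \label{w}
\end{equation}

Let us introduce a complex amplitude $z$ by $\psi _{j}=\mathrm{Im}\,z$,
$\psi _{j+1}=\mathrm{Im}(e^{ik}z)$. A site of a well multiplies $z$ by
$e^{ik}$. A site of a barrier acts as the real linear map
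$Bz=e^{ik}z+(2V/\sin k)\,\mathrm{Im}(e^{ik}z)$, which has unit determinant and
trace $2\cosh \lambda $. Since
$B^{m}\sinh \lambda =B\sinh \lambda m-\sinh \lambda (m-1)$, we have
$B^{m}z=a_{m}z+b_{m}z^{\ast }$ with
\begin{equation}
\rho _{m}\equiv |b_{m}|^{2}=|a_{m}|^{2}-1=
\frac{V^{2}\sinh ^{2}\lambda m}{\sin ^{2}k\,\sinh ^{2}\lambda }.  \label{rho}
\end{equation}
We denote the uniform average over a phase $\phi $ by a bar. By Laplace's
integral for the Legendre function,
$\overline{|B^{m}e^{i\phi }|^{q}}=P_{q/2}(1+2\rho _{m})$. The random phase
approximation, $\Lambda _{0}(q)$, is defined as the root of
$\mu _{0}(q,\Lambda _{0})=1$ that vanishes at $q=0$, where
\begin{equation}
\mu _{0}(q,s)=w(s)\left\langle e^{-sm}P_{q/2}(1+2\rho _{m})\right\rangle .
\label{mu0}
\end{equation}
Let $\gamma _{r}^{(0)}$ be its derivatives at $q=0$. The Fourier series of
$\ln |a_{m}+b_{m}e^{-2i\phi }|$ shows that this function has the mean
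$y_{m}=\frac{1}{2}\ln (1+\rho _{m})$ and the variance
$\frac{1}{2}\mathrm{Li}_{2}[\rho _{m}/(1+\rho _{m})]$, where $\mathrm{Li}_{2}$
is the dilogarithm. Differentiating $\mu _{0}=1$, we obtain
\begin{align}
\gamma _{1}^{(0)}& =p\theta _{0},\qquad \theta _{0}=\tfrac{1}{2}\langle
y_{m}\rangle ,  \label{mean} \\
\gamma _{2}^{(0)}& =\frac{p}{2}\Big[\frac{1}{2}\Big\langle \mathrm{Li}_{2}
\Big(\frac{\rho _{m}}{1+\rho _{m}}\Big)\Big\rangle  \notag \\
& \qquad +\mathrm{var}(y_{m}-p\theta _{0}m)+(1-p)\theta _{0}^{2}\Big].
\label{variance}
\end{align}

The accuracy of these expressions depends only on how evenly a well spreads the
phase. Let $\Delta _{N}$ be the supremum, over all arcs $I$ of the circle of
length $\pi $, of the absolute difference between $N|I|/\pi $ and the number of
the points $k,2k,\ldots ,Nk$ in $I$. We put
\begin{equation}
D=p\max_{N\leq 1/p}\Delta _{N}\geq p.  \label{D}
\end{equation}
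Our main result is the following. \emph{There is an absolute constant
$D_{0}>0$ such that, whenever $D\leq D_{0}$, the $r$th cumulant of
$L\tilde{\gamma}$ divided by $L$ converges to $\gamma _{r}$, and}
\begin{equation}
\left\vert \gamma _{r}-\gamma _{r}^{(0)}\right\vert \leq C_{r}\,p\theta _{0}\,D
\left[ (1+\theta _{0})\ln \frac{1}{D}\right] ^{r-1},  \label{main}
\end{equation}
\emph{where $C_{r}$ depends only on $r$.} In particular, the relative errors of
Eqs.~(\ref{mean}) and (\ref{variance}) are $O(D)$ and $O(D\ln D^{-1})$ for any
strength of disorder.

If $|k/\pi -Q^{\prime }/Q|<Q^{-2}$ for an irreducible fraction $Q^{\prime }/Q$,
the points $k,\ldots ,Qk$ lie within $\pi /Q$ of distinct multiples of
$\pi /Q$, so that $\Delta _{Q}\leq 3$. Since $\Delta _{N}$ is subadditive,
\begin{equation}
D\leq 3/Q+pQ.  \label{Dbound}
\end{equation}
Therefore $D\rightarrow 0$ when $p\rightarrow 0$ and $k/\pi $ tends to an
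irrational number. For almost all $k$ one has $D=O(p^{1-\epsilon })$ with any
$\epsilon >0$.\cite{KN} Near the band edge no arithmetic condition is needed,
because the choice $Q^{\prime }=1$, $Q=\lfloor \pi /k\rfloor $ gives
$D=O(k+p/k)$.

We now prove Eq.~(\ref{main}). We use the transfer operator method of Tutubalin
and Le Page,\cite{BL} with a Laplace variable accounting for the fluctuating
number of scatterers (cf.\ Ref.~\onlinecite{Texier}). The subtraction of the
first harmonic and the contraction estimate have counterparts in
Ref.~\onlinecite{Schrader}. The task here is to make the estimates uniform in
the strength of the barriers. In this section $c$ and $C$ are positive absolute
constants, and $\asymp $ means equality up to such factors.

The first step is to show that a single scale characterizes the barriers. Let
$x_{m}=\ln \Vert B^{m}\Vert $, so that $y_{m}=\ln \cosh x_{m}$, and let
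$\xi =\langle x_{m}\rangle $. Because $\Vert B^{-m}\Vert =\Vert B^{m}\Vert $,
we have $x_{j}\leq x_{m}+x_{m+j}$. Averaging over $m$ gives
$x_{j}\leq \xi \lbrack 1+(1-p)^{-j}]\leq 9\xi $ for $j\leq \lceil 1/p\rceil $.
Subadditivity of $x_{m}$ and Eq.~(\ref{w}) then yield
\begin{equation}
x_{m}\leq 9\xi (1+pm),\qquad \langle e^{pm/2}\rangle \leq 2.  \label{tail}
\end{equation}
Together with Jensen's inequality and $\ln \cosh x\leq \min (x,x^{2}/2)$, this
shows that $\theta _{0}\asymp \min (\xi ,\xi ^{2})$. We set
\begin{equation}
J=\lceil 1/\theta _{0}\rceil ,\qquad X=J\theta _{0}\asymp 1+\theta _{0},
\end{equation}
and work in the domain
\begin{equation}
|q|\leq c/X,\qquad |s|\leq p/4J.  \label{domain}
\end{equation}
The constant is chosen so small that $|q|x_{m}+|s|m\leq 1+pm/3$.

The second step is to find an approximate eigenfunction of the operator
$\mathcal{L}=WK$ describing one cycle. It acts on $\pi $-periodic functions by
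\begin{align}
Wf(\phi )& =\langle e^{-sn}f(\phi +kn)\rangle ,  \notag \\
Kf(\phi )& =\langle e^{-sm}|B^{m}e^{i\phi }|^{q}f(B^{m}\phi )\rangle ,
\end{align}
where $M\phi $ stands for the phase of $Me^{i\phi }$. Note that
$\mu _{0}=w(s)\overline{K1}$. Koksma's inequality\cite{KN} states that
$\Sigma _{N}=\sum_{n=1}^{N}[f(\phi +kn)-\bar{f}]$ obeys
$|\Sigma _{N}|\leq \Delta _{N}\mathrm{TV}(f)$, where TV is the total variation
over a period. With $\eta =(1-p)e^{-s}$, summation by parts gives
\begin{equation*}
Wf-w(s)\bar{f}=pe^{-s}(1-\eta )\sum_{N\geq 1}\eta ^{N-1}\Sigma _{N}.
\end{equation*}
Here $|1-\eta |\leq Cp$ and $|\eta |\leq e^{-3p/4}$, while
$\Delta _{N}\leq (1+2pN)D/p$ by subadditivity. Hence
\begin{equation}
|Wf-w(s)\bar{f}|\leq CD\,\mathrm{TV}(f).  \label{mix}
\end{equation}

Let $\xi _{\ast }$ be a small absolute constant, and suppose first that
$\xi >\xi _{\ast }$. The function $\ln |B^{m}e^{i\phi }|$ has one maximum,
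$x_{m}$, and one minimum, $-x_{m}$, per period. Thus
$\mathrm{TV}(K1)\leq C|q|\xi \leq C|q|\theta _{0}$, and Eq.~(\ref{mix}) gives
$\mathcal{L}1=\mu _{0}+O(|q|\theta _{0}D)$.

For $\xi \leq \xi _{\ast }$ this argument loses a factor $\xi $, and the
constant function must be corrected. We expand
\begin{equation*}
|B^{m}e^{i\phi }|^{q}=1+q\,\mathrm{Re}\left[ (b_{m}/a_{m})e^{-2i\phi }\right]
+R_{m}(\phi ),
\end{equation*}
where $R_{m}$ and $R_{m}^{\prime }$ are $O(|q|x_{m}^{2}e^{Cx_{m}})$. Let $H$ be
the span of $\cos 2\phi $ and $\sin 2\phi $. By Eq.~(\ref{tail}),
$K1=\overline{K1}+g_{1}+g_{2}$, where $g_{1}\in H$ is $O(|q|\xi )$,
$\bar{g}_{2}=0$, and $\mathrm{TV}(g_{2})=O(|q|\xi ^{2})$. Since
$|B^{m}\phi -\phi -\arg a_{m}|\leq x_{m}$, any $f\in H$ satisfies
$Kf=K^{\prime }f+O(\xi \max |f|)$ with
$K^{\prime }f=\langle e^{-sm}f(\phi +\arg a_{m})\rangle \in H$. According to
Eq.~(\ref{mix}), $W$ maps $H$ into itself with norm $O(D)$. For small $D$ the
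equation $f=W(g_{1}+K^{\prime }f)$ therefore has a solution $f=O(|q|\xi D)$ in
$H$. For this solution
\begin{equation*}
\mathcal{L}(1+f)=\mu _{0}+f+Wg_{2}+W(K-K^{\prime })f,
\end{equation*}
and the last two terms are $O(|q|\xi ^{2}D)$.

In both cases $\overline{K1}=w(s)+O(|q|\theta _{0})$, so that
\begin{equation}
\mu _{0}=w(s)^{2}+O(|q|\theta _{0})  \label{mu0est}
\end{equation}
throughout the complex domain (\ref{domain}). For $\xi \leq \xi _{\ast }$ this
gives $\mu _{0}-1=O(\xi ^{2})$, which allows us to replace $\mu _{0}+f$ by
$\mu _{0}(1+f)$. Thus there is always a function $h=1+O(|q|D)$ with
$\mathcal{L}h=\mu _{0}h[1+O(|q|\theta _{0}D)]$. For real $q$ and $s$ the
operator preserves inequalities between functions, and iteration gives
\begin{equation}
\ln \mathcal{L}^{j}1=j\ln \mu _{0}+O\left( |q|D(1+j\theta _{0})\right)
\label{iterate}
\end{equation}
for all $j$ and $\phi $.

The third step establishes analyticity. Let $M$ be the transfer matrix of $J$
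cycles, $x=\ln \Vert M\Vert $, and let $\ell $ be their total length. Then
\begin{gather}
\min_{\phi }\langle \ln |Me^{i\phi }|\rangle \geq cX,  \notag \\
\langle e^{cx/X}\rangle \leq C,\qquad \langle e^{p\ell /2J}\rangle \leq 4.
\label{conditions}
\end{gather}
Indeed, take $s=0$ and $j=J$ in Eq.~(\ref{iterate}). Dividing by
$q\rightarrow 0$, we find $\langle \ln |Me^{i\phi }|\rangle =2X+O(DX)$. The
choice $q=c/X$, with Eq.~(\ref{mu0est}) and two orthogonal initial vectors,
gives the second inequality. The third follows from Eq.~(\ref{tail}) and
Jensen's inequality.

Consider the norm $\max |f|+[f]$, where
\begin{equation*}
\lbrack f]=\sup \frac{|f(\phi )-f(\phi ^{\prime })|}{|\sin (\phi -\phi
^{\prime })|^{\alpha }}.
\end{equation*}
Conservation of area implies
\begin{equation}
|\sin (M\phi -M\phi ^{\prime })|=\frac{|\sin (\phi -\phi ^{\prime })|}
{|Me^{i\phi }||Me^{i\phi ^{\prime }}|}.  \label{area}
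\end{equation}
By Eq.~(\ref{conditions}) and Taylor's formula,
$\langle |Me^{i\phi }|^{-2\alpha }\rangle \leq 1-2c\alpha X+C\alpha ^{2}X^{2}$.
We fix $\alpha X$ to be a small constant. The Cauchy inequality then gives
$[\mathcal{L}^{J}f]\leq (1-c)[f]$ at $q=s=0$. At this point $\mathcal{L}^{J}$
is an averaging operator, so its powers converge in norm to a projection on
constants, at a uniform exponential rate.

Further, $[f\circ M]\leq e^{2\alpha x}[f]$. The function $\ln |Me^{i\phi }|$ is
bounded by $x$ and its derivative by $e^{2x}$, so its seminorm is at most
$C(1+x)e^{2\alpha x}$. It follows from Eq.~(\ref{conditions}) that
$\mathcal{L}^{J}$ is bounded by $C$ and analytic when the complex variables
$qX$ and $Js/p$ lie in a disk of fixed radius. By the perturbation theory of an
isolated simple eigenvalue,\cite{Kato} in a smaller fixed disk
\begin{equation}
\mathcal{L}^{jJ}1=\mu ^{jJ}\left[ h_{q,s}+O(e^{-cj})\right] ,\quad
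|h_{q,s}-1|\leq \tfrac{1}{2},  \label{gap}
\end{equation}
where $\mu ^{J}$ is bounded and analytic. At $q=0$ it equals $w(s)^{2J}$, so
its derivative with respect to $Js/p$ at the origin is $-2$. The equation
$\mu =1$ consequently has an analytic root $s(q)$ for $|q|\leq c/X$, and
$|s(q)|\leq C|q|pX/J$.

The fourth step is to identify $s(q)$ with $\Lambda (q)$. No uniformity is
needed here, and the parameters of the model are kept fixed. After $jJ$ cycles
$\langle \ln |z|\rangle \geq cjX$ for any initial phase. The length of these
cycles deviates from its mean by $O(\sqrt{j})$ on average, and each site
changes $\ln |z|$ by a bounded amount. Hence $\langle \ln |z|\rangle \geq 1$
after some fixed number of sites, for all initial $\phi $ and $\zeta $. The
argument based on Eq.~(\ref{area}) now applies to the operator of a single
site, acting on functions of $(\zeta ,\phi )$. At $q=0$ its powers erase the
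dependence on $\phi $ exponentially fast, and the remaining dependence on
$\zeta $ decays as $(1-2p)^{L}$. For small complex $q$, therefore,
$\langle e^{qL\tilde{\gamma}}\rangle =e^{L\Lambda (q)}[F(q)+o(1)]$ uniformly,
with $F(0)=1$. This proves the convergence of the cumulants. The same
asymptotics holds, with $F(0)=p/2$, if the average is restricted to chains in
which a cycle ends at $L$. For chains starting with a well, the sum over $L$ of
the restricted averages of $e^{-sL}|z|^{q}$ is $\sum_{j\geq 1}\mathcal{L}^{j}1$.
For small real $q$ the first series has the abscissa of convergence
$\Lambda (q)$, and the second has $s(q)$. The two functions thus coincide.

It remains to compare $\Lambda $ and $\Lambda _{0}$. Since
$|w(s)^{2}-1|\asymp |s|/p$, Eq.~(\ref{mu0est}) and Rouch\'{e}'s theorem show
that $\Lambda _{0}$, like $\Lambda $, is analytic and $O(|q|p\theta _{0})$ for
$|q|\leq c/X$. For real $q$, Eqs.~(\ref{iterate}) and (\ref{gap}) give
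$\ln \mu _{0}(q,\Lambda )=O(|q|\theta _{0}D)$, while
$-\partial _{s}\ln \mu _{0}\geq -\partial _{s}\ln w\geq c/p$. Hence
\begin{equation*}
\Phi (t)=\frac{\Lambda (q)-\Lambda _{0}(q)}{qp\theta _{0}},\qquad
q=\frac{ct}{2X},
\end{equation*}
is bounded by $C$ in the disk $|t|\leq 2$ and by $CD$ on $[-1,1]$. Its Taylor
polynomial of degree $N=r+\lceil \log _{2}D^{-1}\rceil $ differs from it by
$O(2^{-N})$ on $[-1,1]$, and is also $O(D)$ there. By V.~A. Markov's
inequality,\cite{RS} the $j$th derivative at zero of a polynomial of degree $N$
is at most $N^{j}$ times its maximum modulus on $[-1,1]$. Thus
$|\Phi ^{(r-1)}(0)|\leq CDN^{r-1}$, which is Eq.~(\ref{main}).

\section{Scaling properties of LE: the crossover}

According to Eq.~(\ref{main}), $\theta =\theta _{0}[1+O(D)]$, and the scaling
functions at $D\rightarrow 0$ can be calculated from Eq.~(\ref{mu0}). Limits of
$\Lambda $ below are understood as limits of all its Taylor coefficients.
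Equation~(\ref{tail}) justifies passing to the limit under the averages.

For $\theta \ll 1$ we use $P_{q/2}(1+2\rho )=1+q(q+2)\rho /4+O(\rho ^{2})$ and
$\langle \rho _{m}\rangle =4\theta _{0}+O(\theta _{0}^{2})$. This gives
$\Lambda _{0}=p\theta _{0}[q+q^{2}/2+O(\theta _{0})]$, which is the log-normal
law of SPS. In particular,
\begin{equation}
\tau =1+O(\theta +D\ln D^{-1}).  \label{SPS}
\end{equation}

Finite values of $\theta $ occur in the first spectral region, where
$\rho _{m}=A^{2}\sin ^{2}k^{\prime }m$ with $A=V/(\sin k\,|\sinh \lambda |)$.
Let $l_{c}\rightarrow \infty $ at fixed $E$ and $V$, with $k/\pi $ and
$k^{\prime }/\pi $ irrational. Alternatively, let $V\rightarrow 0$ and
$Vl_{c}^{2}\rightarrow \infty $ at fixed $\varepsilon =(2-E)/V>1$, in which
case $A\rightarrow (\varepsilon ^{2}-1)^{-1/2}$. In both limits
$D\rightarrow 0$, and $w(vp-2ijk^{\prime })\rightarrow 0$ for $v\geq 0$ and
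every integer $j\neq 0$. The variables $pm$ and $k^{\prime }m$ (modulo $\pi $)
therefore become independent, with exponential and uniform distributions. We
put $A=\sinh \omega $ and use the product formula
\begin{equation*}
\overline{P_{\nu }(\cosh ^{2}\omega -\sinh ^{2}\omega \cos 2\phi )}
=P_{\nu }^{2}(\cosh \omega ).
\end{equation*}
It gives $\mu _{0}\rightarrow P_{q/2}^{2}(\cosh \omega )/(1+v)^{2}$, where
$v=s/p$. Solving $\mu _{0}=1$, we find $2e^{2\theta }-1=\sqrt{1+A^{2}}$ and
\begin{equation}
l_{c}\Lambda (q)\rightarrow P_{q/2}(2e^{2\theta }-1)-1.  \label{first}
\end{equation}
Thus $\theta $ determines all cumulants. For the variance we obtain
\begin{align}
\tau (\theta )& =\theta +\frac{\mathrm{Li}_{2}(1-e^{-2\theta })}{2\theta }
\notag \\
& =\frac{\theta }{2}+\frac{1}{\theta }\int_{0}^{\theta }t\coth t\,dt.
\label{tau}
\end{align}
Expressions of this type are familiar from concentration expansions for point
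impurities.\cite{LGP,Texier} Here the steps of the potential play the role of
the impurities. Since $\tau >1+\theta /2$, SPS is violated at any nonzero
$\theta $. However, $\theta $ is small unless $\varepsilon $ is close to unity.
This accounts for the persistence of $\tau \approx 1$ over most of the first
region that was observed in Ref.~\onlinecite{DEL}.

Let us now take an arbitrary sequence of parameters with $D\rightarrow 0$ and
$\theta \rightarrow \infty $. The statistics is then governed by the fraction
of LE that is due to tunneling,
\begin{equation}
\chi =\frac{\mathrm{Re}\,\lambda }{2\gamma }.
\end{equation}
All limit points of $\chi $ lie in $[0,1]$. If $\chi $ converges, then at fixed
$u=q\theta $
\begin{equation}
l_{c}\Lambda \rightarrow -1+\chi u+\sqrt{\chi ^{2}u^{2}+e^{2(1-\chi )u}}.
\label{large}
\end{equation}
In particular,
\begin{align}
S& \rightarrow \chi ^{2}+(1-\chi )^{2},  \label{Schi} \\
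\frac{\gamma _{3}}{\gamma ^{3}l_{c}^{2}}& \rightarrow (1-\chi )^{3}-3\chi
^{2}(1-\chi ).  \label{third}
\end{align}

To derive Eq.~(\ref{large}), we show that
\begin{equation}
\ln |B^{m}e^{i\phi }|=m\,\mathrm{Re}\,\lambda +\ln _{+}G+O_{P}(1)
\label{split}
\end{equation}
for uniformly distributed $\phi $. Here $G$ does not depend on $m$,
$\ln _{+}=\max (\ln ,0)$, and the last term is bounded in probability. The left
side differs from $y_{m}$ by a centered variable with variance at most
$\pi ^{2}/12$, and $y_{m}=\ln _{+}\sqrt{\rho _{m}}+O(1)$.

For real $\lambda $ we take $G=A(1-e^{-2\lambda /p})/2$, defined at
$\lambda =0$ by continuity. The ratio
$(1-e^{-2\lambda m})/(1-e^{-2\lambda /p})$ lies between $1$ and $pm$, so that
$\ln \sqrt{\rho _{m}}=\lambda m+\ln G+O(|\ln pm|)$. If $\lambda <p$, then
$\lambda m=O_{P}(1)$. If $\lambda \geq p$, then $\ln G>-1$, because $A\geq 1$
by the identity
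$V^{2}-\sin ^{2}k\sinh ^{2}\lambda =(\cosh \lambda \cos k-1)^{2}$. In either
case Eq.~(\ref{split}) follows.

For $\lambda =ik^{\prime }$ we have $\rho _{m}\leq 4/\sin ^{4}k^{\prime }$, and
$\theta \rightarrow \infty $ requires $k^{\prime }\rightarrow 0$. We take
$G=A\min (1,k^{\prime }/p)$. Along a subsequence on which $k^{\prime }/p$ tends
to zero, to a positive number, or to infinity, the variable
$|\sin k^{\prime }m|/\min (1,k^{\prime }/p)$ has a continuous limiting
distribution. This again gives Eq.~(\ref{split}).

Divided by $\theta _{0}$, the right side of Eq.~(\ref{split}) converges along
subsequences to $2\chi t$ plus a nonnegative constant, where $t$ is the
exponentially distributed limit of $pm$. The mean of this limit is $2$, so the
constant is $2(1-\chi )$. Therefore
\begin{equation*}
\mu _{0}\rightarrow \frac{e^{2(1-\chi )u}}{(1+v)(1+v-2\chi u)},
\end{equation*}
and Eq.~(\ref{large}) follows.

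At a fixed energy in the second region with irrational $k/\pi $, $G$ stays
bounded and $\chi \rightarrow 1$, which proves Eq.~(\ref{QC}) for these
energies. The remaining values of $\chi $ are realized near the boundary of the
two regions. Fix $V<2$ such that $\arccos (1-V)/\pi $ is irrational, and let
\begin{equation}
E=2-V+\left( \frac{d\ln l_{c}}{l_{c}}\right) ^{2},\qquad d\geq 0.
\label{window}
\end{equation}
Then $\lambda l_{c}\simeq d\ln l_{c}$ and $\ln G\simeq \ln l_{c}$, so that
\begin{equation}
\gamma \simeq \frac{(1+d)\ln l_{c}}{2l_{c}},\qquad S\rightarrow
\frac{1+d^{2}}{(1+d)^{2}}.  \label{edge}
\end{equation}
Scaling thus survives in the vicinity of $E=2-V$, where it was not resolved in
Ref.~\onlinecite{DEL}. At $d=1$ one has $S\rightarrow 1/2$, although the energy
is in the second region and $\theta \rightarrow \infty $. The condition
$\theta \gg 1$ must therefore be supplemented by $\lambda l_{c}\gg \ln _{+}G$
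for Eq.~(\ref{QC}) to hold.

\section{Scaling properties of LE: resonant tunneling}

In this section $E$ and $V$ are fixed inside the second region. Constants may
depend on them, but not on $p$. The growing and decaying eigenvectors of $B$
have the phases $\phi _{u}$ and $\phi _{s}$ given by
\begin{equation}
\cot \phi _{u}=\frac{e^{\lambda }-\cos k}{\sin k},\qquad
\phi _{s}=-\phi _{u}-k,
\end{equation}
with $0<2\phi _{u}<\pi -k$. Expanding in these vectors, we have
\begin{gather}
c|\sin (\phi -\phi _{s})|\leq e^{-\lambda m}|B^{m}e^{i\phi }|\leq C,  \notag \\
|\sin (B^{m}\phi -\phi _{u})|\leq Ce^{-2\lambda m}/|\sin (\phi -\phi _{s})|.
\label{hyper}
\end{gather}
A well of length $n$ turns $\phi _{u}$ into $\phi _{s}$ when
$\Omega _{n}=k(n+1)+2\phi _{u}$ is a multiple of $\pi $, that is, when $E$ is a
bound state of this well.

For almost every energy such events are unimportant, and the quasiclassical
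value of LE acquires a regular correction: for any $\epsilon >0$,
\begin{equation}
\gamma =\frac{\lambda }{2}+\frac{1}{2l_{c}}\ln \frac{V}{2\sin k\sinh \lambda }
+O(l_{c}^{-2+\epsilon }).  \label{correction}
\end{equation}
To see this, put $g(\phi )=\langle \ln |B^{m}e^{i\phi }|\rangle $ and $s=0$.
Then $2\gamma /p$, the mean growth per cycle, is the average of $Wg$ over the
stationary distribution of the phase at the end of a cycle. From
Eq.~(\ref{rho}), $\bar{g}=\lambda /p+\ln (A/2)+O(p)$, so it suffices to
estimate $Wg-\bar{g}$. On compact intervals $|d\Omega _{n}/dE|\asymp n$ for
large $n$, and the Borel--Cantelli lemma gives $|\sin \Omega _{n}|\geq cn^{-2}$
for all $n$ and almost every $E$. Let $\delta =p^{5}$, and cut off
$\ln |B^{m}e^{i\phi }|$ from below at $\lambda m+\ln (c\delta )$. By
Eq.~(\ref{hyper}), this changes $g$ only within $\delta $ of $\phi _{s}$, by at
most $C/p$, and reduces its variation to $O(\ln p^{-1})$. If
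$|\phi -\phi _{u}|<\delta $, the points $\phi +kn$ with $n\leq p^{-2}$ avoid
this interval, and longer wells have probability $O(e^{-1/p})$.
Equation~(\ref{mix}) then gives $Wg(\phi )-\bar{g}=O(D\ln p^{-1})$. A cycle can
end farther than $\delta $ from $\phi _{u}$ only if its barrier is entered
within $\delta $ of $\phi _{s}$ or has $m=O(\ln p^{-1})$. The probability of
this is $O(D+p\ln p^{-1})$, and for such phases $Wg-\bar{g}=O(D/p)$. Since
$D=O(p^{1-\epsilon })$ almost everywhere, Eq.~(\ref{correction}) follows.

The only fixed energies in the second region that we have not yet covered are
those with $k=\pi Q^{\prime }/Q$, where the fraction is irreducible. We call
such an energy resonant if
\begin{equation}
2Q\phi _{u}/\pi \ \text{is an integer},  \label{resonance}
\end{equation}
which requires $Q\geq 3$. In this case a fraction $1/Q$ of all wells has a
bound state at $E$. Let $\beta =2/Q$ at a resonance and $\beta =0$ otherwise.
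\emph{At every energy inside the second region, as $l_{c}\rightarrow \infty $
with $u=q\lambda l_{c}/2$ fixed,}
\begin{equation}
l_{c}\Lambda \rightarrow -1+\left[ \beta +\left( u+\sqrt{u^{2}+1-\beta }
\right) ^{2}\right] ^{1/2}.  \label{resGLE}
\end{equation}
Thus Eq.~(\ref{QC}) holds in the limit if and only if the energy is not
resonant. At a resonance it is replaced by
\begin{equation}
\gamma \rightarrow \frac{\lambda }{2}\sqrt{1-\frac{2}{Q}},\qquad
S\rightarrow \frac{Q+2}{Q-2}.  \label{res}
\end{equation}

For irrational $k/\pi $, Eq.~(\ref{resGLE}) is Eq.~(\ref{large}) with
$\chi =1$. For rational $k/\pi $ we note that the third and fourth steps of
Sec.~II used only Eq.~(\ref{conditions}) and $X\geq 1$. Let us verify these
conditions with $J=2$ and $X=\lambda /2p$. The moment bounds follow from
$x_{m}\leq \lambda m+C$. The phase $\phi +kn$ takes $Q$ equidistant values,
each with probability $1/Q+O(p)$, and at most one of them is closer than
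$\pi /2Q$ to $\phi _{s}$. By Eq.~(\ref{hyper}), the mean growth of $\ln |z|$ in
a cycle is at least $2X(1-2/Q)-C$, which suffices for $Q\geq 3$. For $Q=2$ the
mean growth in the first cycle is at least $-C$, and this cycle ends near
$\phi _{u}$ with probability at least $1/2-o(1)$. As there is no resonance, the
mean growth in the second cycle is then at least $2X-C$. Hence Eq.~(\ref{gap})
holds uniformly in $p$ in all cases.

Next we find the limit of a fixed number of cycles. Let $z_{u}$ and $z_{s}$ be
the components of $z$ along the eigenvectors of $B$, and let
$Y=(4X)^{-1}\ln |z_{u}/z_{s}|$. A barrier conserves $z_{u}z_{s}$, replaces $Y$
by $Y+pm$, and increases $\ln |z|$ by
\begin{equation}
2X(|Y+pm|-|Y|)+O(1).  \label{gain}
\end{equation}
When $Y$ has a nonzero limit, the phase is at a distance of the order of
$e^{-4X|Y|}$ from $\phi _{u}$ if $Y>0$, and from $\phi _{s}$ if $Y<0$. A well
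is a rigid rotation. If $Q$ divides $n$, it leaves $Y$ unchanged. At a
resonance, exactly one other residue of $n$ carries the phase to the vicinity
of the other eigenvector, and changes $Y$ to $-Y+O(1/X)$. Every remaining
residue resets $Y$ to $O(1/X)$. As $p\rightarrow 0$, the residue becomes
uniform and independent of $pn$. The limit of $Y$ after a barrier is almost
surely nonzero, so this description applies to all successive cycles. We choose
the initial phase outside the orbits of $\phi _{u}$ and $\phi _{s}$ under the
rotation, so that the first well resets $Y$.

At a resonance the limiting process splits into independent groups of cycles,
each beginning with a reset. A group contains $N$ cycles with probability
$(1-\beta )\beta ^{N-1}$. The increments (\ref{gain}) in a group add up to
$2X|Y|$, where $Y=\sum_{i=1}^{N}\pm t_{i}$, the $t_{i}$ are exponentially
distributed, and the signs are independent and equally likely. Without a
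resonance $Y$ never becomes negative. Each cycle then contributes $2Xt$, which
is the same rule with $\beta =0$.

Let us include the weight $e^{-s(n+m)}$ of each cycle, with $s=vp$. One cycle
contributes the factor $[(1+v)^{2}+\kappa ^{2}]^{-1}$ to the weighted average
of $e^{i\kappa Y}$. Summing over $N$, we obtain
$(1-\beta )/(\nu ^{2}+\kappa ^{2})$, where $\nu ^{2}=(1+v)^{2}-\beta $. This is
the Fourier transform of $(1-\beta )e^{-\nu |Y|}/2\nu $. The weighted average
of $e^{2u|Y|}$ over a group is therefore
\begin{equation}
\frac{1-\beta }{\nu (\nu -2u)}.  \label{group}
\end{equation}
It equals unity when $v$ is given by the right side of Eq.~(\ref{resGLE}).

Take this $v$ and a small real $u$. The weights of groups with $N=1,2,\ldots $
then form a probability distribution, and the weight of an unfinished group
decreases exponentially with its size, because $\beta \leq 2/3$. By the renewal
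theorem, $\lim_{p\rightarrow 0}\mathcal{L}^{j}1$ stays between two positive
constants as $j\rightarrow \infty $. Since Eq.~(\ref{gap}) is uniform in $p$,
this forces $\mu \rightarrow 1$. The derivative $\partial \mu /\partial v$ is
bounded away from zero, and hence $\Lambda /p\rightarrow v$. Finally,
$\Lambda /p$ is bounded and analytic in a fixed disk of $u$, so Vitali's
theorem gives the convergence of all its derivatives. This proves
Eq.~(\ref{resGLE}).

The simplest resonance occurs at $V=3/4$, $E=7/4$, where $k=\pi /3$,
$\lambda =\ln 2$, and $\phi _{u}=\pi /6$. Here LE is $\sqrt{3}$ times smaller
than its quasiclassical value, and $S\rightarrow 5$. The resonances form a
countable set, which is dense in the second region of the $(E,V)$ plane because
$k$ and $\phi _{u}$ are coordinates in this region. At a resonance
$D\rightarrow 1/Q$, while the relative error of Eq.~(\ref{mean}) tends to
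$1-\sqrt{1-2/Q}\geq 1/Q$. The order $D$ of the bound (\ref{main}) for the mean
LE therefore cannot be improved.

\section{Conclusion}

We obtained all cumulants of the Lyapunov exponent for the dichotomic model,
with an error bound that does not require any restriction on the strength of
disorder or on $\theta =\gamma l_{c}$. When the wells randomize the phase, SPS
holds for $\theta \ll 1$, and at generic energies it is destroyed according to
Eq.~(\ref{tau}). For $\theta \gg 1$ the statistics depends on the tunneling
fraction $\chi $, and the scaling of Ref.~\onlinecite{DEL} is the end point
$\chi =1$ of the family (\ref{large}). At a fixed energy in the tunneling
region this scaling becomes exact as $l_{c}\rightarrow \infty $, except at the
resonances (\ref{resonance}), where it is replaced by Eq.~(\ref{res}). Our
estimates do not cover $l_{c}\sin k\lesssim 1$, which includes the white noise
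regime at the band edge, nor do they give the shape of the anomalies around
rational values of $k/\pi $ with small denominators.

\end{document}
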